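\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{chunk}[subsection]{}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
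\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\NF}[1]{\mathbf{N}(\Flat #1)}
\newcommand{\Ntac}[1]{\mathbf{N}_{\mathrm{tac}}(\Flat #1)}
\newcommand{\shom}{\mathscr{H}\!om}
\newcommand{\sext}{\mathscr{E}\!xt}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Self-orthogonal Totally Acyclic Complexes over Gorenstein Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Auslander--Reiten conjecture for a Gorenstein ring says that every nonzero object of its singularity category has a self-extension of positive degree. We show that this statement is false for Gorenstein schemes. There is a normal projective variety, with only transversal $A_1$ singularities, whose singularity category contains an object with two-dimensional Tate cohomology, concentrated in degrees $0$ and $-1$. In characteristic zero we also construct a quasi-projective fourfold $X$ with the same singularities such that the derived category of every smooth variety $Y$ embeds, fully faithfully and with no periodisation, in the category of totally acyclic complexes of flat sheaves on $Y\times X$. The conjecture for rings is not decided here.
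\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A maximal Cohen--Macaulay module over a commutative Gorenstein ring $R$ has a complete resolution, and homotopy classes of maps between complete resolutions compute Tate cohomology. Buchweitz \cite{Buchweitz} showed that, for $R$ of finite Krull dimension, these resolutions form a triangulated category equivalent to the \emph{singularity category} $\Dsg(R)$, the bounded derived category modulo perfect complexes.

A basic question about this category is whether Tate cohomology can vanish in all positive degrees. The conjecture of Auslander and Reiten \cite{AR}, carried over to commutative rings in \cite{ADS}, predicts that a finitely generated module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is projective. For Gorenstein $R$ this amounts to the following assertion about $\Dsg(R)$:
\begin{itemize}
\item[(AR)] If $\Hom(T,T[i])=0$ for all $i>0$, then $T=0$.
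\end{itemize}
We call an object with this vanishing property \emph{self-orthogonal}; the term \emph{presilting} is also used. Assertion (AR) holds for complete intersections \cite{ADS,AB} and for normal Gorenstein rings \cite{HL,Araya}. The conjecture was recently disproved for noncommutative Artin algebras \cite{OpenAI}, and it is now known that vanishing in degree one alone does not suffice over one-dimensional Gorenstein domains \cite{CGI,Pham}.

Murfet and Salarian \cite{MS} attach to a semi-separated noetherian scheme $X$ a triangulated category $\Ntac{X}$ of totally acyclic complexes of flat sheaves. When $X$ is a Gorenstein variety its compact objects form, up to direct summands, the opposite of $\Dsg(X)$. They propose as a guiding principle that statements of Gorenstein homological algebra which are intrinsic to the category of totally acyclic complexes should extend from rings to schemes.

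The purpose of this paper is to settle (AR), which is such a statement, for schemes, and to find out which categories can occur inside $\Ntac{X}$. The answers differ sharply from the affine ones, even for the mildest singularities.

\begin{setup}
Throughout, $k$ is a field that is not algebraic over a finite field, and schemes are quasi-projective over $k$. We say that $X$ \emph{has $A_1$ singularities} if it is Zariski locally isomorphic to the product of a smooth scheme with the quadric cone $w^2=uv$.
\end{setup}

Such a scheme is normal and has hypersurface singularities, so both of the positive results above apply to each of its affine open subsets. Over each of its local rings the singularity category is even periodic. Nevertheless:

\begin{itheorem}
There is a projective variety $X$ with $A_1$ singularities and an object $T$ of $\Dsg(X)$ such that
\[
\Hom(T,T[i])\cong\begin{cases}k& i=0,-1,\\ 0&\text{otherwise.}\end{cases}
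\]
Thus $\Ntac{X}$ contains a nonzero compact self-orthogonal object. Moreover, for every smooth $Y$ there is a faithful triangulated functor $\Psi:\Db(Y)\lto\Dsg(Y\times X)$ with
\[
\Hom(\Psi G,\Psi G')\cong\Hom(G,G')\oplus\Hom(G,G'[1]).
\]
\end{itheorem}
\emph{Proof.} See Theorem \ref{theorem:projective}.
\vspace{0.3cm}

If properness is dropped, the class in degree $-1$ can be removed as well. The categories of Murfet and Salarian then turn out to contain the derived categories of all smooth varieties.

\begin{itheorem}
Let $k$ have characteristic zero. There is a quasi-projective fourfold $X$ with $A_1$ singularities such that, for every smooth $Y$, there are fully faithful triangulated functors
\[
\Db(Y)\lto\Dsg(Y\times X),\qquad \mathbf{D}(Y)\lto\Ntac{Y\times X}.
\]
The second preserves coproducts and compactness, and is part of a recollement. In particular $\Dsg(X)$ contains an exceptional object.
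\end{itheorem}
\emph{Proof.} See Theorems \ref{theorem:small} and \ref{theorem:big}.
\vspace{0.3cm}

Combined with a theorem of Orlov, this shows that Tate cohomology over schemes can be essentially any finite-dimensional algebra.

\begin{icorollary}
Let $\Lambda$ be a finite-dimensional $k$-algebra with $\Lambda/\rad\Lambda$ separable. Then $\Lambda$ is the endomorphism ring of a self-orthogonal object in the singularity category of a projective scheme with $A_1$ singularities. In characteristic zero $\Lambda$, placed in degree zero, is the entire Tate cohomology ring of an object over a quasi-projective scheme with $A_1$ singularities.
\end{icorollary}
\emph{Proof.} See Corollary \ref{corollary:algebras}.
\vspace{0.3cm}

One could also read the conjecture on a scheme with ordinary Ext groups in place of Tate cohomology. That version fails too, for much simpler reasons (Example \ref{example:naive}). All of these examples are global. They give no counterexample over a commutative Gorenstein ring, and we do not settle that case.

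Let us describe the method and its sources. On a hypersurface, double suspension in the singularity category is tensoring with the normal bundle \cite{PV,BW}. Section \ref{section:cones} uses this twisted periodicity to reduce both theorems to a problem on a smooth variety $Z$ with a line bundle $L$: find a self-orthogonal complex $F$ with $\RHom(F,F\otimes L^n)=0$ for all $n\neq0$. The structure sheaf of an elliptic curve, with $L$ of degree zero and infinite order, has the second property. Corti\~nas, Haesemeyer and Weibel \cite{CHW} use such line bundles to produce a singular $K$-regular scheme, and the same mechanism appears in Schulz's example \cite{Schulz} over a self-injective algebra. The difficulty is that $H^1(\OO)$ survives.

In Section \ref{section:embedding} we remove this class by passing to the universal vector extension, whose cohomology was computed by Laumon and Coleman \cite{Laumon,Coleman}. In the projective case an Euler characteristic forbids removing it, and in Section \ref{section:projective} we move it to degree $-1$ instead. Two ideas there are borrowed. Cancelling a class of degree one against a class of degree three from a tensor square, inside a triangular gluing, is modelled on the construction for Artin algebras in \cite{OpenAI}. Realising a gluing on a tower of projective bundles is due to Orlov \cite{Orlov16}.

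\section{Background and notation}\label{section:notation}

\begin{chunk}\textbf{Derived categories.}
We write $\mathbf{D}(X)$ for the derived category of quasi-coherent sheaves and $\Db(X)$ for the bounded derived category of coherent sheaves. In these categories tensor products are derived, $\boxtimes$ is the external product, and $F^\vee$ is the dual of a perfect complex $F$. As $X$ is quasi-projective, a perfect complex is isomorphic to a bounded complex of vector bundles. We use the projection and K\"unneth formulas freely. The complex $k[n]$ sits in cohomological degree $-n$. An object $F$ is \emph{exceptional} if $\RHom(F,F)\cong k$.
\end{chunk}

\begin{chunk}\label{chunk:sg}\textbf{Singularity categories.}
Following \cite{Buchweitz,Orlov04}, $\Dsg(X)$ is the Verdier quotient of $\Db(X)$ by the perfect complexes. We compute its morphisms, denoted $\Hom_{\mathrm{sg}}$, by the following standard device. Let $B_0\to B_1\to\cdots$ be morphisms in $\Db(X)$ with perfect cones, and suppose there is a constant $c$ with $\mathscr{H}^j(B_n)=0$ for $j>c-n$. Then for all $A\in\Db(X)$ the natural map
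\begin{equation}\label{eq:colim}
\varinjlim_n\Hom(A,B_n)\lto\Hom_{\mathrm{sg}}(A,B_0)
\end{equation}
is bijective. Indeed, $X$ has finite cohomological dimension, so the left side, as a functor of $A$, vanishes on perfect complexes. It therefore inverts morphisms with perfect cone, and every roof $A\leftarrow A'\to B_0$ lies in the image of \eqref{eq:colim}. A morphism $A\to B_n$ which is zero in $\Dsg(X)$ factors through a perfect complex, and so is zero in the colimit.
\end{chunk}

\begin{chunk}\label{chunk:tac}\textbf{Totally acyclic complexes.}
We recall what is needed from \cite{Murfet} and \cite[\S2.5, \S6]{MS}. The pure derived category $\NF{X}$ of flat sheaves is compactly generated and closed symmetric monoidal, with internal Hom denoted $\Map$. Taking K-flat resolutions by flat sheaves gives a left adjoint $\mathbf{f}:\mathbf{D}(X)\to\NF{X}$ to the canonical functor, and
\[
\Phi(A)=\Map(\mathbf{f}A,\OO_X)
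\]
is an equivalence from $\Db(X)^{\mathrm{op}}$ onto the compact objects. The subcategory $\Ntac{X}$ consists of the acyclic complexes that stay acyclic after tensoring with any injective sheaf.

Since $X$ has a dualising complex, the inclusion of $\Ntac{X}$ has a left adjoint $j_\lambda$. If $X$ is Gorenstein, finite injective dimension and perfection agree in $\Db(X)$. In that case \cite[Proposition 6.11]{MS} says that $\Ntac{X}$ is compactly generated, and that $j_\lambda\Phi$ induces a fully faithful functor into its compact objects,
\begin{equation}\label{eq:compact}
\Dsg(X)^{\mathrm{op}}\lto\Ntac{X}^c,
\end{equation}
which is an equivalence up to direct summands.
\end{chunk}

\section{Families of quadric cones}\label{section:cones}

\begin{setup}
In this section $Z$ is a smooth scheme and $L$ is a line bundle on $Z$.
\end{setup}

\begin{construction}\label{construction:cone}
On the projective bundle $\Proj\Sym(\OO_Z\oplus (L^{-1})^{\oplus3})$ set $H=\OO(1)\otimes L$. The four summands give a section $z$ of $\OO(1)$ and sections $u,v,w$ of $H$. Define
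\[
X=X(Z,L)=\{w^2=uv\},
\]
with projection $p:X\to Z$. Over an open set trivialising $L$ this is a product with the quadric cone in $\mathbb{P}^3$. Thus $X$ has $A_1$ singularities, and it is projective if $Z$ is. The equations $u=v=w=0$ cut out a section $i:Z\to X$. The section $z$ trivialises $i^*\OO(1)$, so $i^*H\cong L$.

The square of the matrix
\[
\partial=\begin{pmatrix}w&-u\\ v&-w\end{pmatrix}
\]
is the scalar $w^2-uv$. As for any matrix factorisation \cite{Eisenbud}, the complex
\[
\cdots\lto (H^{-1})^{\oplus2}\stackrel{\partial}{\lto}\OO_X^{\oplus2}\stackrel{\partial}{\lto}H^{\oplus2}\lto\cdots
\]
and its dual are acyclic. Let $M$ be the cokernel of $\partial:(H^{-1})^{\oplus2}\to\OO_X^{\oplus2}$. This is a reflexive sheaf of rank one with $\sext^j(M,\OO_X)=0$ for $j>0$, and there is an exact sequence
\begin{equation}\label{eq:syzygy}
0\lto M\otimes H^{-1}\lto\OO_X^{\oplus2}\lto M\lto0.
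\end{equation}
Put $M_n=M\otimes H^{-n}[n]$. The twists of \eqref{eq:syzygy} give morphisms $M=M_0\to M_1\to\cdots$ with perfect cones.
\end{construction}

\begin{lemma}\label{lemma:localext}
We have $\shom(M,M)=\OO_X$. For $n\geq1$ the sheaf $\sext^n(M,M\otimes H^{-n})$ is isomorphic to $i_*\OO_Z$, and is generated by the class of $M\to M_n$.
\end{lemma}

\begin{proof}
The first claim holds because $M$ is reflexive of rank one and $X$ is normal. Since $\sext^{>0}(M,\OO_X)=0$, iterated connecting maps identify $\sext^n(M,M\otimes H^{-n})$ with
\[
\Coker\big(\shom(M,\OO_X^{\oplus2})\lto\shom(M,M)=\OO_X\big),
\]
in such a way that the class of $M\to M_n$ corresponds to the identity. Let $m_1,m_2$ be the given generators of $M$. The image of the displayed map is generated by the endomorphisms $m\mapsto f(m)m_a$, for $f$ a local section of $\shom(M,\OO_X)$. Because $M$ is torsion-free of rank one, this endomorphism is multiplication by $f(m_a)$. By exactness of the dual complex, the rows $(f(m_1),f(m_2))$ are exactly the linear combinations of the rows of $\partial$. The image is therefore the ideal generated by $u,v,w$.
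\end{proof}

\begin{definition}
Let $\Theta:\Db(Z)\to\Dsg(X)$ be the triangulated functor $F\mapsto p^*F\otimes M$.
\end{definition}

\begin{theorem}\label{theorem:comparison}
Let $F,G\in\Db(Z)$ satisfy $\RHom(F,G\otimes L^j)=0$ for all $j\neq0$. Then $\Theta$ induces a bijection $\Hom(F,G)\to\Hom_{\mathrm{sg}}(\Theta F,\Theta G)$.
\end{theorem}

\begin{proof}
Set $N=F^\vee\otimes G$ and $K_n=\mathrm{R}p_*\mathrm{R}\shom(M,M_n)$. Let $e_n:\OO_Z\to K_n$ correspond to $M\to M_n$. By the projection formula
\[
\Hom(p^*F\otimes M,\,p^*G\otimes M_n)\cong H^0(Z,N\otimes K_n),
\]
and the natural map to this group from $\Hom(F,G)=H^0(Z,N)$ is induced by $e_n$. In view of \eqref{eq:colim}, it suffices to show that this map is bijective for all large $n$.

By Lemma \ref{lemma:localext} the cohomology sheaves of $\mathrm{R}\shom(M,M_n)$ are $H^{-n}$ in degree $-n$, and $i_*L^j$ in each degree $j>-n$. The fibres of $p$ have dimension two and $p\circ i$ is the identity, so
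\[
\mathscr{H}^j(K_n)\cong L^j\qquad\text{for } j\geq3-n.
\]
For $n\geq3$ the same lemma shows that $\mathscr{H}^0(e_n)$ is an isomorphism. Hence the cone $K_n'$ of $e_n$ has $\mathscr{H}^0(K_n')=0$, and $\mathscr{H}^j(K_n')\cong L^j$ for all other $j\geq3-n$.

The functor $\RG(Z,N\otimes-)$ has finite cohomological amplitude, and by hypothesis it vanishes on $L^j$ for $j\neq0$. It therefore vanishes on $\tau_{\geq3-n}K_n'$. For large $n$ its value on $\tau_{\leq2-n}K_n'$ has no cohomology in degrees $-1$ and $0$. So $H^{-1}(Z,N\otimes K_n')=H^0(Z,N\otimes K_n')=0$, as required.
\end{proof}

\begin{definition}
An object $F\in\Db(Z)$ is \emph{$L$-orthogonal} if $\RHom(F,F\otimes L^n)=0$ for all $n\neq0$.
\end{definition}

Given a smooth scheme $Y$, we have $X(Y\times Z,\OO_Y\boxtimes L)=Y\times X$. So any $F\in\Db(Z)$ defines a triangulated functor
\[
\Psi_F:\Db(Y)\lto\Dsg(Y\times X),\qquad G\longmapsto\Theta(G\boxtimes F).
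\]

\begin{corollary}\label{corollary:product}
If $F$ is $L$-orthogonal, then for $G,G'\in\Db(Y)$ the natural map
\[
\bigoplus_{a\in\mathbb{Z}}\Hom(G,G'[a])\otimes_k\Hom(F,F[-a])\lto\Hom_{\mathrm{sg}}(\Psi_FG,\Psi_FG')
\]
is bijective.
\end{corollary}

\begin{proof}
By the K\"unneth formula the pair $G\boxtimes F$, $G'\boxtimes F$ satisfies the hypothesis of Theorem \ref{theorem:comparison}, and the left side is $\Hom(G\boxtimes F,G'\boxtimes F)$.
\end{proof}

\section{Embeddings of derived categories}\label{section:embedding}

\begin{setup}
In this section $k$ has characteristic zero. Fix an elliptic curve $E$ and a line bundle $\xi\in\Pic^0(E)$ of infinite order; such a pair exists over $\mathbb{Q}$. Let $q:Z\to E$ be the $\mathbb{G}_a$-torsor defined by a nonzero class $\varepsilon\in H^1(E,\OO_E)$. Set $L=q^*\xi$ and $X=X(Z,L)$.
\end{setup}

The surface $Z$ underlies the universal vector extension of $E$. The next computation is known \cite{Laumon,Coleman}, and we include the short proof.

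\begin{lemma}\label{lemma:vector}
We have $\RG(Z,\OO_Z)=k$, and $\RG(Z,L^n)=0$ for $n\neq0$.
\end{lemma}

\begin{proof}
The morphism $q$ is affine, and $q_*\OO_Z$ is the union of the bundles $\mathscr{P}_m$ of functions of degree at most $m$ along the fibres. We have $\mathscr{P}_m/\mathscr{P}_{m-1}\cong\OO_E$. As $\xi^n$ has no cohomology for $n\neq0$, the second claim follows.

By the binomial formula, the extension $\mathscr{P}_m/\mathscr{P}_{m-2}$ of $\OO_E$ by itself has class $m\varepsilon$, which is nonzero for $m\geq1$. Suppose inductively that $H^0(\mathscr{P}_{m-1})=k$ and that $H^1(\mathscr{P}_{m-1})\to H^1(\mathscr{P}_{m-1}/\mathscr{P}_{m-2})$ is bijective; this is clear for $m=1$. Then the connecting map $H^0(\mathscr{P}_m/\mathscr{P}_{m-1})\to H^1(\mathscr{P}_{m-1})$ is bijective. It follows that the inductive hypothesis holds for $\mathscr{P}_m$, and that $H^1(\mathscr{P}_{m-1})\to H^1(\mathscr{P}_m)$ is zero. Passing to the colimit proves the first claim.
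\end{proof}

\begin{theorem}\label{theorem:small}
For every smooth $Y$ the functor
\[
\Psi:\Db(Y)\lto\Dsg(Y\times X),\qquad G\longmapsto G\boxtimes M
\]
is fully faithful. In particular $M$ is an exceptional object of $\Dsg(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:vector} the sheaf $\OO_Z$ is exceptional and $L$-orthogonal. Apply Corollary \ref{corollary:product} with $F=\OO_Z$.
\end{proof}

\begin{theorem}\label{theorem:big}
For every smooth $Y$ there is a fully faithful triangulated functor
\[
\widehat\Psi:\mathbf{D}(Y)\lto\Ntac{Y\times X}
\]
which preserves coproducts and compactness. Its right adjoint is the quotient functor of a recollement.
\end{theorem}

\begin{proof}
Let $r:Y\times X\to Y$ be the projection. Pullback along $r$ preserves flat sheaves and pure acyclic complexes, so in the notation of Section \ref{chunk:tac} we may set
\[
\widehat\Psi(G)=j_\lambda\big(r^*\mathbf{f}G\otimes\Phi(\OO_Y\boxtimes M)\big).
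\]
Each functor in this composite preserves coproducts. If $G$ is perfect, then $\mathbf{f}G$ is isomorphic to a bounded complex of vector bundles, so it is dualisable with dual $\mathbf{f}(G^\vee)$. This gives a natural isomorphism
\[
r^*\mathbf{f}G\otimes\Phi(\OO_Y\boxtimes M)\cong\Map\big(r^*\mathbf{f}(G^\vee)\otimes\mathbf{f}(\OO_Y\boxtimes M),\OO\big)=\Phi(G^\vee\boxtimes M).
\]
On perfect complexes, therefore, $\widehat\Psi$ is the composite of the duality $(-)^\vee$, the functor $\Psi$ and the functor \eqref{eq:compact}. By Theorem \ref{theorem:small} it is fully faithful on these objects, and sends them to compact objects.

For perfect $G$, the objects $G'$ such that $\widehat\Psi$ is bijective on $\Hom(G,G'[a])$ for all $a$ form a localising subcategory containing the perfect complexes. This is all of $\mathbf{D}(Y)$. The same argument in the first variable shows that $\widehat\Psi$ is fully faithful.

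Finally, by \cite[Theorems 4.1 and 5.1]{Neeman} the functor $\widehat\Psi$ has a right adjoint which preserves coproducts, and which in turn has a right adjoint. A triangulated functor with a fully faithful left adjoint and a right adjoint is the quotient functor of a recollement.
\end{proof}

\section{Self-orthogonal objects over projective varieties}\label{section:projective}

We return to an arbitrary field $k$ that is not algebraic over a finite field. If $Z$ is projective then $n\mapsto\chi(F,F\otimes L^n)$ is a polynomial, so an $L$-orthogonal object has $\chi(F,F)=0$ and cannot be exceptional. Its identity must be balanced by a class of odd degree. We construct an example in which that degree is $-1$.

\subsection{Two rational surfaces}
Let $C=C_1\cup C_2\subset\mathbb{P}^2$ be the union of a line $C_1$ and a smooth conic $C_2$ which meet in two distinct $k$-points. A line bundle of degree zero on both components is determined by its gluing parameter $\lambda\in k^\times$. Its cohomology is computed by the Mayer--Vietoris map $k^2\to k^2$, whose determinant is $\lambda-1$ up to a unit. So it has no cohomology unless it is trivial. The smooth $k$-points of either component form a torsor under this group $k^\times$, via differences of points.

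By our hypothesis on $k$ there are multiplicatively independent elements $\alpha,\nu\in k^\times$. Choose distinct smooth $k$-points $p_1,p_2,p_3$ of $C$ on $C_1$ and $p_4,\dots,p_9$ on $C_2$ such that
\[
\OO_C(p_1-p_2)\quad\text{and}\quad\OO_C(3)(-p_1-\cdots-p_9)
\]
have parameters $\alpha$ and $\nu$. This is possible because, once $p_1,p_2,p_3$ are chosen, the second condition only prescribes the product of the coordinates of $p_4,\dots,p_9$, and $k$ is infinite.

Let $S$ be the blow-up of $\mathbb{P}^2$ at all nine points, and $S'$ the blow-up at $p_1,p_2,p_4,\dots,p_8$. On both surfaces we keep the names $C,C_1,C_2$ for the strict transforms. Let $A\in\Pic S$ and $A'\in\Pic S'$ be the line bundles $\OO(E_1-E_2)$, where $E_a$ is the exceptional curve over $p_a$.

\begin{lemma}\label{lemma:surfaces}
On both surfaces $\RG(\OO)=k$, $\RG(\OO(-C_a))=0$ for $a=1,2$, and $\RG(\OO(-C))\cong k[-2]$. Moreover:
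\begin{itemize}
\item[(i)] On $S$, the sheaf $\OO_C(jC)\otimes A^n$ has no cohomology unless $j=n=0$.
\item[(ii)] On $S'$, the sheaf $\OO_C\otimes A'^n$ has no cohomology for $n\neq0$, and $\OO_{C_a}(C_a)\otimes A'^n$ has no cohomology for any $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The surfaces are rational, $C_a\cong\mathbb{P}^1$, and $\RG(\OO_C)\cong k\oplus k[-1]$. This gives the first sentence. The sheaf in (i) has degree zero on both components and parameter $\nu^j\alpha^n$. The first sheaf in (ii) has parameter $\alpha^n$. On $S'$ we have $C_a^2=-1$ and $A'\cdot C_a=0$, so the second is $\OO_{\mathbb{P}^1}(-1)$.
\end{proof}

\subsection{A class of degree three}
Set $V=S\times S$ and $A_V=A\boxtimes A$. Let $D$ be the divisor $C\times S+S\times C$, and let $s$ be the section of $\OO(D)$ defining it.

\begin{lemma}\label{lemma:square}
The sheaf $\OO_D(jD)\otimes A_V^n$ has no cohomology unless $j=n=0$, and $\RG(\OO_D)\cong k\oplus k[-3]$.
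\end{lemma}

\begin{proof}
The map $s:\OO((j-1)D)\otimes A_V^n\to\OO(jD)\otimes A_V^n$ is the external square of the corresponding map on $S$. By Lemma \ref{lemma:surfaces}(i) it induces an isomorphism on cohomology unless $j=n=0$. The second claim follows from $\RG(\OO_V)=k$ and $\RG(\OO(-D))\cong k[-4]$.
\end{proof}

A nonzero element of $H^3(\OO_D)$ is a morphism $\theta:\OO(2D)\to\OO_D(2D)[3]$. Define $J\in\Db(V)$ by a triangle
\begin{equation}\label{eq:J}
J\lto\OO(2D)\stackrel{\theta}{\lto}\OO_D(2D)[3]\lto J[1].
\end{equation}
Since $\OO_D(2D)$ has no cohomology, $s^2:\OO\to\OO(2D)$ lifts to a morphism $g:\OO\to J$.

\begin{lemma}\label{lemma:J}
The complex $J$ has the following properties.
\begin{itemize}
\item[(i)] For $n\neq0$ and all $j$, the map $\RG(\OO(jD)\otimes A_V^n)\to\RG(J(jD)\otimes A_V^n)$ induced by $g$ is an isomorphism.
\item[(ii)] $\RG(J)\cong k$, spanned by $g$.
\item[(iii)] $\RG(J(-2D))\cong k[2]$.
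\end{itemize}
\end{lemma}

\begin{proof}
Twist by $\OO(jD)\otimes A_V^n$, where either $n\neq0$ or $j=n=0$. By Lemma \ref{lemma:square}, both $s^2$ and $J\to\OO(2D)$ then induce isomorphisms on cohomology. Hence so does $g$, which proves (i) and (ii). Twisting \eqref{eq:J} by $\OO(-2D)$ presents $\RG(J(-2D))$ as the fibre of a map $k\to k[3]\oplus k$ which is bijective on $H^0$. This proves (iii).
\end{proof}

The next lemma lets us replace $J$ by a shifted line bundle. It is a simple case of Orlov's gluing technique \cite{Orlov16}.

\begin{lemma}\label{lemma:tower}
There is a tower of projective bundles $\pi:W\to V$ and a shift $B$ of a line bundle on $W$ such that
\[
\mathrm{R}\pi_*\OO_W=\OO_V,\qquad \mathrm{R}\pi_*B\cong J,\qquad \mathrm{R}\pi_*B^\vee=0.
\]
\end{lemma}

\begin{proof}
For some integer $m$ the complex $J[-m]$ is represented by a complex $K$ of vector bundles in degrees $0,\dots,\ell$. Suppose that $\ell>0$. On $V\times\mathbb{P}^1$, the surjection $\OO(-1)^{\oplus2}\to\OO$ gives a chain map
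\[
\big(K^\ell\boxtimes\OO(-1)^{\oplus2}\big)[-\ell]\lto K\boxtimes\OO.
\]
The derived direct image on $V$ of its cone is $K$. The last differential of the cone is surjective, so the cone is quasi-isomorphic to a complex of vector bundles in degrees $0,\dots,\ell-1$.

Repeating this step, we obtain a vector bundle $\mathscr{G}$ on $V\times(\mathbb{P}^1)^\ell$ with derived direct image $J[-m]$. After adjoining one more factor $\mathbb{P}^1$ and adding two copies of $\OO(-1)$ from that factor, we may assume that $\mathscr{G}$ has rank at least two. Take $W=\Proj\Sym\mathscr{G}$ and $B=\OO(1)[m]$. Along this last projective bundle, $\OO(1)$ has derived direct image $\mathscr{G}$ and $\OO(-1)$ has derived direct image zero.
\end{proof}

We write $D$ and $A_V$ also for their pullbacks to $W$, and let $\gamma:\OO_W\to B$ correspond to $g$. By the projection formula, Lemmas \ref{lemma:square} and \ref{lemma:J} hold on $W$ with $B,\gamma$ in place of $J,g$.

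\subsection{The self-orthogonal object}

\begin{construction}\label{construction:F}
Let $Z=W\times S'$, a smooth projective variety, and let $L=A_V\boxtimes A'$. We regard $B$ and $\gamma$ as living on $Z$ by pullback. For $a=1,2$ consider the effective divisor
\[
P_a=D\times S'+W\times C_a.
\]
Define $U=\OO_{P_1}^\vee$ and $Q=B\otimes\OO_{P_2}$, so that there are triangles
\begin{equation}\label{eq:UQ}
U\to\OO_Z\to\OO(P_1)\to U[1],\qquad B(-P_2)\to B\to Q\to B(-P_2)[1].
\end{equation}
Let $F$ be the cone of the composite
\[
\varphi:U\lto\OO_Z\stackrel{\gamma}{\lto}B\lto Q.
\]
\end{construction}

For $K\in\Db(Z)$ we abbreviate $h_n(K)=\RG(Z,K\otimes L^n)$.

\begin{lemma}\label{lemma:fibre}
For every $n$, the complex $\RHom(F,F\otimes L^n)$ is the fibre of the map
\[
\delta_n:h_n(\OO_{P_1})\oplus h_n(\OO_{P_2})\lto h_n(\OO_{P_1}\otimes\OO_{P_2}\otimes B)
\]
given by the difference of the two restrictions to $\OO_{P_1}\otimes\OO_{P_2}$, followed by $\gamma$.
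\end{lemma}

\begin{proof}
The object $Q^\vee\otimes U\otimes L^n$ is the tensor product of $B^\vee$ with a complex pulled back from $V\times S'$. By Lemma \ref{lemma:tower}, therefore, $\RHom(Q,U\otimes L^n)=0$.

Represent $\varphi$ by a chain map between injective resolutions, so that $Q$ is a subcomplex of $F$ with quotient $U[1]$. The maps $F\to F\otimes L^n$ which send $Q$ into $Q\otimes L^n$ form a subcomplex of the Hom complex, and we have just seen that the quotient is acyclic. This subcomplex is the fibre of
\begin{align*}
\RHom(U,U\otimes L^n)\oplus\RHom(Q,Q\otimes L^n)&\lto\RHom(U,Q\otimes L^n),\\
(f,f')&\longmapsto\varphi f-f'\varphi.
\end{align*}
The target is $h_n(\OO_{P_1}\otimes\OO_{P_2}\otimes B)$.

To identify the source, note that $h_n(\OO_{P_a}(P_a))=0$. Indeed, $\OO_Z\to\OO(P_a)$ is the external product of $\OO_W\to\OO(D)$ and $\OO_{S'}\to\OO(C_a)$. After twisting by $A_V^n$ and $A'^n$ respectively, both induce isomorphisms on cohomology, by Lemmas \ref{lemma:square} and \ref{lemma:surfaces}(ii). The triangles \eqref{eq:UQ} now show that composition with $U\to\OO_Z$ and with $B\to Q$ gives isomorphisms
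\begin{align*}
\RHom(U,U\otimes L^n)&\stackrel{\sim}{\lto}\RHom(U,L^n)=h_n(\OO_{P_1}),\\
\RHom(Q,Q\otimes L^n)&\stackrel{\sim}{\lto}\RHom(B,Q\otimes L^n)=h_n(\OO_{P_2}).
\end{align*}
Composition with the two remaining factors of $\varphi$ is induced by $\OO_Z\to\OO_{P_2}\otimes B$ in the first case and by $\OO_Z\to\OO_{P_1}\otimes B$ in the second. This gives the stated form of $\delta_n$.
\end{proof}

\begin{proposition}\label{prop:F}
The object $F$ is $L$-orthogonal, and $\RHom(F,F)\cong k\oplus k[1]$.
\end{proposition}

\begin{proof}
The object $\OO_{P_1}\otimes\OO_{P_2}$ is represented by the Koszul complex
\begin{equation}\label{eq:koszul}
\OO(-2D)\boxtimes\OO(-C)\lto\bigoplus_{a=1,2}\OO(-D)\boxtimes\OO(-C_a)\lto\OO_Z,
\end{equation}
placed in degrees $-2,-1,0$.

Suppose first that $n\neq0$. We must show that $\delta_n$ is an isomorphism. Applying Lemma \ref{lemma:J}(i) to the terms of \eqref{eq:koszul}, we see that $\gamma$ induces an isomorphism
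\[
h_n(\OO_{P_1}\otimes\OO_{P_2})\stackrel{\sim}{\lto}h_n(\OO_{P_1}\otimes\OO_{P_2}\otimes B),
\]
so we may omit $B$. By Lemma \ref{lemma:square}, $h_n$ vanishes on the triangulated subcategory $\mathcal{N}$ generated by the objects $\OO_D(jD)\boxtimes K$, for $j\in\mathbb{Z}$ and $K\in\Db(S')$. The surjection $\rho_a:\OO_{P_a}\to\OO_W\boxtimes\OO_{C_a}$ has kernel $\OO_D\boxtimes\OO(-C_a)$, which lies in $\mathcal{N}$. As $\mathcal{N}$ is stable under tensoring with $\OO_{P_a}$ and with $\OO_W\boxtimes\OO_{C_a}$, the cone of
\[
\rho_1\otimes\rho_2:\OO_{P_1}\otimes\OO_{P_2}\lto\OO_W\boxtimes\OO_{C_1\cap C_2}
\]
lies in $\mathcal{N}$ as well. These three maps thus identify $\delta_n$ with the tensor product of the identity of $\RG(W,A_V^n)$ and the Mayer--Vietoris map
\[
\RG(C_1,A'^n)\oplus\RG(C_2,A'^n)\lto\RG(C_1\cap C_2,A'^n).
\]
The fibre of the latter is $\RG(C,A'^n)$, which vanishes by Lemma \ref{lemma:surfaces}(ii).

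Now let $n=0$. Since $\RG(S',\OO(-C_a))=0$, we have $h_0(\OO_{P_a})=h_0(\OO_Z)=k$. Tensor \eqref{eq:koszul} with $B$ and apply $h_0$. By Lemmas \ref{lemma:surfaces} and \ref{lemma:J}, the terms in degrees $-2,-1,0$ give respectively
\[
k[2]\otimes k[-2]\cong k,\qquad0,\qquad k\cdot\gamma.
\]
Hence the target of $\delta_0$ has one-dimensional cohomology in degrees $-2$ and $0$ and no other cohomology, and its $H^0$ is spanned by the image of $\gamma$. So $\delta_0$ is a map $k^2\to k\oplus k[2]$ which is surjective on $H^0$. Its fibre is $k\oplus k[1]$.
\end{proof}

\begin{theorem}\label{theorem:projective}
Let $Z,L,F$ be as in Construction \ref{construction:F}. Then $X=X(Z,L)$ is a projective variety with $A_1$ singularities, and $T=\Theta F$ satisfies
\[
\Hom_{\mathrm{sg}}(T,T[i])\cong\begin{cases}k& i=0,-1,\\ 0&\text{otherwise.}\end{cases}
\]
In particular \textup{(AR)} fails in $\Dsg(X)$ and in $\Ntac{X}^c$. For every smooth $Y$ the functor $\Psi=\Psi_F:\Db(Y)\to\Dsg(Y\times X)$ is faithful, and
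\[
\Hom_{\mathrm{sg}}(\Psi G,\Psi G')\cong\Hom(G,G')\oplus\Hom(G,G'[1]).
\]
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:F} with Corollary \ref{corollary:product}. The functor $\Psi$ acts on morphisms as the inclusion of the first summand, and the formula for $T$ is the case where $Y$ is a point. For the statement about $\Ntac{X}$, apply \eqref{eq:compact}.
\end{proof}

\begin{corollary}\label{corollary:algebras}
Let $\Lambda$ be a finite-dimensional $k$-algebra with $\Lambda/\rad\Lambda$ separable.
\begin{itemize}
\item[(i)] The singularity category of some projective scheme with $A_1$ singularities contains an object $T$ with $\End(T)\cong\Lambda$ and $\Hom(T,T[i])=0$ for $i\neq0,-1$.
\item[(ii)] If $k$ has characteristic zero, the singularity category of some quasi-projective scheme with $A_1$ singularities contains an object $T$ with $\End(T)\cong\Lambda$ and $\Hom(T,T[i])=0$ for $i\neq0$.
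\end{itemize}
\end{corollary}

\begin{proof}
Orlov proves in \cite{Orlov16} that the category of perfect complexes over such an algebra is equivalent to a full triangulated subcategory of $\Db(Y)$, for some smooth projective scheme $Y$. Apply the functors of Theorems \ref{theorem:projective} and \ref{theorem:small} to the image of $\Lambda$.
\end{proof}

We end with the version of the conjecture that uses ordinary Ext groups. Over a non-affine scheme these need not agree with Tate cohomology in positive degrees, and a surface suffices for a counterexample.

\begin{example}\label{example:naive}
Let $c$ be the section of $\OO_S(C)$ defining $C$, and let $t$ be the tautological section on the total space of $\OO_S(C)$. The hypersurface $X=\{t(t-c)=0\}$ is finite over $S$, so it is a projective Gorenstein surface. It consists of two copies of $S$ meeting along $C$. The sheaf $N=\OO_X/(t)\cong\OO_S$ is maximal Cohen--Macaulay and not locally free. It is resolved by the line bundles $\OO_X(-jC)$, $j\geq0$, with differentials alternately $t$ and $t-c$. Hence
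\[
\mathrm{R}\shom(N,N)\cong\OO_S\oplus\bigoplus_{j\geq1}\OO_C(2jC)[-2j],
\]
and $\RHom(N,N)=k$ by Lemma \ref{lemma:surfaces}. Let $N'=N\otimes\OO_X(-m)$, with $\OO_X(1)$ ample and $m$ large. Since $\sext^{>0}(N,\OO_X)=0$, Serre vanishing gives
\[
\Ext^i_X(N',N'\oplus\OO_X)=0\qquad\text{for all }i>0.
\]
\end{example}

\end{document}
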